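# Monotonicity in the eccentricity for the elliptic Euler solutions of the three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Long described the stability diagram of the elliptic Euler solutions by its degeneracy curves, and proved that the Maslov-type indices are monotone in the mass parameter. We prove monotonicity in the other parameter, the eccentricity, on the whole parameter range. Every degeneracy curve, for every multiplier on the unit circle, is strictly decreasing. All Maslov-type indices are nondecreasing, and the positive unstable Floquet multiplier is strictly increasing. Together with recent results on the separation and endpoints of the curves, this determines the complete sequence of stability transitions for each fixed choice of masses.

## 1. Known results and new results

Let $\beta>0$ be the mass parameter of an elliptic Euler solution (physically $\beta\le7$), and let $e\in[0,1)$ be its eccentricity. Put
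$$\rho=1+e\cos t,\qquad a=2\beta+3 .$$
In the true anomaly $t$, the essential part of the linearized equation is [ZL]
$$x''-2y'=\frac{a\,x}{\rho},\qquad y''+2x'=-\frac{\beta y}{\rho}. \tag{1}$$
With $u=(x,y)$ and $J(x,y)=(-y,x)$, this reads $Lu=0$, where
$$L=L(\beta,e)=-\partial_t^2-2J\partial_t+\rho^{-1}\operatorname{diag}(a,-\beta).$$
For $|\omega|=1$, call $u$ *$\omega$-periodic* if $u(t+2\pi)=\omega u(t)$. Let $i_\omega(\beta,e)$ and $\nu_\omega(\beta,e)$ be the Morse index and nullity of $L$ on $\omega$-periodic functions. They equal the Maslov-type $\omega$-index and nullity of (1).

### What was known

Zhou and Long [ZL, Theorems 1.1, 1.3, 1.5, Lemmas 4.2, 4.5, Corollary 4.3] proved the following.

**(Z1)** The values $\beta>0$ with $\nu_\omega(\beta,e)>0$, repeated according to nullity, form a sequence $\beta_1(\omega,e)\le\beta_2(\omega,e)\le\cdots\to\infty$. Each *degeneracy curve* $\beta_j(\omega,\cdot)$ is continuous on $[0,1)$, and
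$$i_\omega(\beta,e)=\#\{j:\beta_j(\omega,e)<\beta\}+\begin{cases}3,&\omega=1,\\2,&\omega\ne1.\end{cases} \tag{2}$$

**(Z2)** The curves with $\omega=1$ are analytic. For $l\ge1$,
$$\beta_{2l-1}(-1,e)\le\beta_{2l}(-1,e)<\beta_{2l-1}(1,e)=\beta_{2l}(1,e)<\beta_{2l+1}(-1,e).$$
At $e=0$ the $l$-th antiperiodic pair equals $\hat\beta_{l+1/2}$ and the $l$-th periodic pair equals $\hat\beta_{l+1}$, where
$$\hat\beta_\vartheta=\tfrac14\big(\vartheta^2-3+\sqrt{9\vartheta^4-14\vartheta^2+9}\big).$$

**(Z3)** Exactly one Floquet multiplier $\Lambda(\beta,e)$ lies in $(1,\infty)$. The system is hyperbolic in the *tongues* $\beta_{2l-1}(-1,e)<\beta<\beta_{2l}(-1,e)$. Off the tongues and the curves in (Z2), it is elliptic–hyperbolic.

The strongest later results that I know of are these.

* Hu, Wu and Zhu [HWZ, Theorem 1.1] proved that $\beta_{2l-1}(-1,e)<\beta_{2l}(-1,e)$ for $0<e<1$, with one-dimensional kernels.
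* Hu, Portaluri and Wu [HPW] proved that, as $e\to1$, $\beta_1(-1,e)\to0$ and every other curve in (Z2) tends to $1/8$. They also obtained the index asymptotics as $e\to1$ up to a bounded error. This completed work of Martínez, Samà and Simó [MSS] and of Hu and Ou [HO].
* Hu, Ou and Sun [HOS] gave explicit stability estimates by trace formulas. Wang and Zhou [WZ] applied Tschauner's splitting to locate collisions of reciprocal pairs of multipliers.
* For the scalar equation $z''+(1+\beta/\rho)z=0$ of *out-of-plane* perturbations, with $0<\beta<7$, Hu, Liu, Ou, Qiao and Salomão [HLOQS, Theorem 1.1] proved that the rotation number is nondecreasing in $e$.

For the coupled system (1), these results leave open whether a degeneracy curve can turn back. Thus they allow an index to drop as $e$ grows, and they allow fixed masses to enter the same tongue several times.

### What is new

**Theorem A.** For every $|\omega|=1$ and $j\ge1$, the function $\beta_j(\omega,\cdot)$ is strictly decreasing on $[0,1)$. On $(0,1)$ it is analytic and
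$$\frac{d}{de}\beta_j(\omega,e)<0 .$$
For every $\beta>0$ and $0\le e_1<e_2<1$,
$$i_\omega(\beta,e_2)=i_\omega(\beta,e_1)+\sum_{e_1\le e<e_2}\nu_\omega(\beta,e). \tag{3}$$
In particular, every index is nondecreasing in $e$ and is smallest for the circular solution.

**Theorem B.** For every $\beta>0$ and $0<e<1$ we have $\partial_e\Lambda(\beta,e)>0$. In particular,
$$\Lambda(\beta,e)>\Lambda(\beta,0)=\exp\left(2\pi\sqrt{\tfrac12\big(\beta-1+\sqrt{9\beta^2+10\beta+1}\,\big)}\right).$$

**Corollary C.** Fix $\beta>0$ and let $e$ increase through $(0,1)$.

1. If $\beta\le1/8$, there is exactly one transition value $e_*$. The system is elliptic–hyperbolic for $e<e_*$ and hyperbolic for $e>e_*$. Moreover $(i_1,\nu_1)=(3,0)$ for all $e\in[0,1)$.
2. If $\beta>1/8$, the point $(\beta,e)$ meets exactly those curves of (Z2) whose value at $e=0$ exceeds $\beta$. It crosses each once, transversally, and in the order of (Z2). The eccentricities for which the system is hyperbolic form exactly one open interval for each $l$ with $\hat\beta_{l+1/2}>\beta$.

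Thus the nondegeneracy statement [ZL, Theorem 1.1(vii)], which has an unspecified mass threshold and requires $e$ to stay away from $1$, holds for all $e$ with the optimal threshold $1/8$.

The monotonicity statements use only [ZL]. The preprint [HWZ] is used for analyticity when $\omega=-1$. Corollary C uses [HWZ] and [HPW].

**Method.** Tschauner [T] discovered that variational equations of this type split into two second-order systems; see [WZ] for a recent account that includes (1). We give and verify a scalar form of the splitting with positive coefficients. The main work is to determine the sign of the derivative in $e$, whose integrand changes sign. We add exact derivatives to the integrand until the sign can be read off. No numerical computation is used.

## 2. Two scalar equations

Let $h$ be the positive root of the quadratic equation
$$(1-e^2)(\beta+2h)=h\,(9\beta^2+17\beta+6+4ah). \tag{4}$$
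Comparing the two sides at $0$ and $1$ gives $0<h<1$. The root is analytic in $(\beta,e)$, and implicit differentiation gives $\partial_eh<0$ for $e>0$. Put
$$d=3\beta+3,\qquad \ell=3\beta+2+4h,\qquad \sigma=\rho-h,$$
$$\Pi=\rho^2+\beta\rho+ah=\rho(\rho+d)-a\sigma .$$
Equation (4) can be rewritten as
$$(\beta+2h)\big((1-h)^2-e^2\big)=h(h+d)(3\beta+2+2h). \tag{5}$$
Hence $e<1-h$, and so $\sigma>0$.

We use $\rho''=1-\rho$ and $\rho'^2=-\rho^2+2\rho-(1-e^2)$. The second relation gives
$$\Psi:=(\beta+2h)\rho'^2-(2\rho-\ell)\Pi+\sigma\big[(2\rho+\beta)(\rho-1)-\beta(\rho+d)\big]=0. \tag{6}$$
Indeed, the coefficients of $\rho^3,\rho^2,\rho$ cancel identically, and the constant term vanishes by (4).

Consider the equations
$$\Big(\frac\rho\sigma z'\Big)'+\frac{\Pi}{\sigma^2}z=0, \tag{E}$$
$$(\sigma^3\phi')'=\sigma^2\Big(2\beta+4h+\frac{\beta h}{\rho}\Big)\phi. \tag{H}$$

**Lemma 1.** The multipliers of (1) are those of (E) together with those of (H), and the latter are $\Lambda^{\pm1}$. For $|\omega|=1$, every $\omega$-periodic solution of (1) is obtained from an $\omega$-periodic solution $z$ of (E) by
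$$ax=\sigma w,\qquad 2ay=\rho'w-\frac{\rho(\rho+d)}{\sigma}z,\qquad\text{where } w=\frac\rho\sigma z'. \tag{7}$$

*Proof.* Let $z$ solve (E), so that $z'=\sigma w/\rho$ and $w'=-\Pi z/\sigma^2$. Define $x,y$ by (7). Differentiation gives
$$x'-2y=z,\qquad 2a(y'+2x)=(2\rho-\ell)w-\frac{2\rho+\beta}{\sigma}\rho'z. \tag{8}$$
Differentiating again,
$$x''-2y'=\frac{ax}{\rho},\qquad 2a\Big(y''+2x'+\frac{\beta y}\rho\Big)=\frac{\Psi z}{\sigma^2}=0 .$$
So $(x,y)$ solves (1).

Next let $\phi$ solve (H), and put
$$y=\sigma^2\phi,\qquad \zeta=-y''-\frac{\beta y}{\rho},\qquad 2ax=\rho(\zeta'-4y').$$
Equation (H) becomes $\sigma\zeta=(2\rho-\ell)y-\rho'y'$. Differentiating this gives
$$2a\sigma x=(2\rho+\beta)\rho'y-\rho(\rho+d)y'.$$
One more differentiation gives $a\sigma^2(2x'-\zeta)=-\Psi y=0$. Thus $\zeta=2x'$, and the definitions of $\zeta$ and $x$ are the two equations (1).

Both maps into the solution space of (1) are injective and commute with translation by $2\pi$.

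In the variables $(\phi,\sigma^3\phi')$, the monodromy matrix of (H) has determinant one, positive entries, and diagonal entries greater than one. So its eigenvalues are positive, reciprocal, and different from $1$. By (Z3) they are $\Lambda^{\pm1}$.

At $e=0$, equation (E) has constant positive coefficients, so its multipliers lie on the unit circle. For small $e$ the two image planes are therefore complementary. The characteristic polynomial of the monodromy of (1) is then the product of those of (E) and (H). By analyticity, this factorization holds for all $e\in[0,1)$.

Consequently a multiplier of modulus one has the same algebraic multiplicity for (1) as for (E). Its generalized eigenspace therefore lies in the image of (7). ∎

## 3. Normalization

Fix $\beta>0$ and let $0<e<1$. Define
$$\varepsilon=\frac h{1-h},\qquad k=\frac e{1-h},\qquad b=\frac{\beta+2h}{1-h},\qquad n=\frac{3\beta+2+2h}{1-h},$$
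$$R=1-k^2,\qquad m=n-2,\qquad N=n(n+1),\qquad c=(n+1)\varepsilon .$$
Here $0<k<1$, and $n>2$ is a real number. Equation (5) and the definitions give
$$bR=N\varepsilon,\qquad m=3b-2\varepsilon,\qquad b+2=(\beta+2)(1+\varepsilon),\qquad n+2=(3\beta+4)(1+\varepsilon). \tag{9}$$
Set
$$\alpha=\frac\varepsilon R=\frac bN,\qquad \gamma=\frac cR=\frac bn .$$
Since $\varepsilon\le b/6$ and $9m\le N$, we have
$$b\le\tfrac38m,\qquad \varepsilon\le\alpha\le\tfrac1{24}. \tag{10}$$

At fixed $\beta$, all these parameters are functions of $\varepsilon$. By (9),
$$\frac1\tau:=(1+\varepsilon)\frac{d\log R}{d\varepsilon}=\frac1\varepsilon-\frac2b+\frac{n+2}n+\frac{n+2}{n+1}>\frac{N-2R}{N\varepsilon}>0 .$$
Since $d\varepsilon/de<0$, it follows that
$$dk/de>0. \tag{11}$$
So we may use $k$ in place of $e$. Write $D=R\,d/dR$ for differentiation of the parameters at fixed $\beta$. Then
$$0<\tau\le\frac{N\varepsilon}{N-2R}=\frac{bR}{N-2R},\qquad D\varepsilon=\tau(1+\varepsilon),\qquad Db=\tau(b+2), \tag{12}$$
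$$D\gamma=\frac{2\tau(n-b)}{n^2}\le\frac{2\tau}n,\qquad D\alpha\ge-\varepsilon\alpha. \tag{13}$$
For the last inequality, the two expressions for $\alpha$ give
$$\frac{D\alpha}\alpha=\frac{\tau(1+\varepsilon)}\varepsilon-1=\tau\Big(\frac2b-\frac2n-\frac1{n+1}-1\Big).$$
If $\tau\ge\varepsilon$, the middle expression is positive. If $\tau<\varepsilon$, the last expression is at least $-\tau>-\varepsilon$, by (10).

Finally put
$$\xi=k\cos t,\qquad\eta=k\sin t,\qquad r=1+\xi=\frac{\sigma}{1-h},\qquad s=\frac Rr .$$
Then $r'=-\eta$, $\eta'=\xi$, and
$$1-s=\xi+\frac{\eta^2}r=\frac{\xi+k^2}{r},\qquad \Big(\frac\eta r\Big)'=\frac{1-s}r,\qquad \eta^2-R\xi=r(k^2-\xi). \tag{14}$$
In particular $0<s\le1-\xi\le1+k$.

Equation (E) becomes
$$(pz')'+qz=0,\qquad p=1+\frac\varepsilon r=1+\alpha s,\qquad q=1+\frac br+\frac c{r^2}=1+\frac{b+\gamma s}r, \tag{15}$$
and (H) becomes
$$(r^3\phi')'=r^2F\phi,\qquad F=2b+\frac{b_0\varepsilon}{r+\varepsilon},\qquad b_0=\beta(1+\varepsilon)<b. \tag{16}$$

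All integrals below are over $[0,2\pi]$. The derivative $\partial_k$ is taken at fixed $\beta$ and $t$.

## 4. The main inequality

**Proposition 2.** Let $z\ne0$ be an $\omega$-periodic solution of (15), with $|\omega|=1$. Then
$$T:=Rk\int\big(\partial_kq\,|z|^2-\partial_kp\,|z'|^2\big)\ \ge\ \frac{2-11k+23k^2}{24}\;b\int\frac{\eta^2|z|^2}{r}\ >0 .$$

*Proof.* The functions $U=|z|^2$ and $P=|z'|^2$ are periodic and satisfy
$$\tfrac12(pU')'=pP-qU,\qquad pP'+2p'P+qU'=0 .$$
For smooth periodic $f$ and $g$, integration by parts gives
$$\int gpP=\int\big(gq+\tfrac12(pg')'\big)U, \tag{17}$$
$$\int(f'p-fp')P=-\int(fq)'U. \tag{18}$$
Taking $g=f'$ and subtracting,
$$\int fp'P=\int\big(2f'q+fq'+\tfrac12(pf'')'\big)U. \tag{19}$$
Here $p'=\varepsilon\eta/r^2$ and $q'=\eta(b/r^2+2c/r^3)$.

Introduce
$$M=\int\xi U,\qquad X=\int\frac{\xi^2U}r,\qquad Y[g]=\int\frac{g\,\eta^2U}r,\qquad Y=Y[1],\qquad W=\int\frac{\eta^2P}r .$$
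Then $X,Y>0$ and $W\ge0$. By (14),
$$\begin{aligned}
\int\frac{\xi U}r&=M-X,& \int(1-s)U&=M+Y,\\
\int\frac{(1-s)U}r&=M-X+Y[1/r],\qquad& k^2\int\frac Ur&=X+Y .
\end{aligned} \tag{20}$$

**Step 1: an exact formula for $T$.** Since $k\partial_kr=\xi$ and $k\partial_kR=-2k^2$,
$$-Rk\,\partial_kp=\varepsilon\Big(\frac{2k^2}r+\frac{R\xi}{r^2}\Big)+2k^2sD\alpha,$$
$$Rk\,\partial_kq=-\frac{bR\xi}{r^2}-2c\Big(\frac{k^2}{r^2}+\frac{R\xi}{r^3}\Big)-2k^2\,\frac{Db+sD\gamma}r .$$
Identity (19) with $f=\eta$ reads
$$0=\int\left\{-\frac{\varepsilon\eta^2}{r^2}P+\Big[\frac32\xi+b\Big(\frac{2\xi}r+\frac{\eta^2}{r^2}\Big)+2c\Big(\frac\xi{r^2}+\frac{\eta^2}{r^3}\Big)-\frac{\varepsilon(1-s)}{2r}\Big]U\right\}.$$
Add this to $T$ and use (14). The terms containing $c$ cancel, and we obtain $T=T_0-T_1$, where
$$T_0=\int\Big\{\varepsilon(1-s)P+\Big[\frac32\xi+\Big(b-\frac\varepsilon{2r}\Big)(1-s)\Big]U\Big\},$$
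$$T_1=2k^2\int\Big\{\frac{Db+sD\gamma}r\,U-sD\alpha\,P\Big\}.$$
By (20),
$$T_0=\varepsilon\int\xi P+\varepsilon W+\Big(\frac32+b-\frac\varepsilon2\Big)M+\frac\varepsilon2X+b\,Y\Big[1-\frac s{2N}\Big]. \tag{21}$$

**Step 2: $M$ is positive.** Take $f=r\eta$ in (19). Then $f'=r\xi-\eta^2$ and $f''=-(4r-3)\eta$, so
$$\varepsilon W=\int\Big[\frac32\xi+b\Big(2\xi-\frac{\eta^2}r\Big)+\frac{2c\xi}r+\varepsilon\Big(-2\xi+\frac{3(1-s)}{2r}\Big)\Big]U .$$
By (20) this is
$$\Big(\frac32+2b+2c-\frac\varepsilon2\Big)M=\varepsilon W+\varepsilon\Big(2n+\frac72\Big)X+b\,Y\Big[1-\frac{3s}{2N}\Big]. \tag{22}$$
As $s<2$ and $N>6$, we get $M>0$.

**Step 3: the terms containing $P$.** Take $f=\eta$ in (18) and use $\xi/r^2\le\xi/r\le\xi$:
$$(1+\varepsilon)\int\xi P\ge-\int(\eta q)'U\ge-(1+b+c)M+(b+c)X-Y\Big[\frac{b+2\gamma s}r\Big].$$
By (9) and (10),
$$\frac{1+b+c}{1+\varepsilon}\le1+b+n\varepsilon\le1+\frac43b\le\frac n2,\qquad \frac{b+c}{1+\varepsilon}\ge b,\qquad 2\gamma\le b .$$
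Hence
$$\varepsilon\int\xi P\ge-\frac{n\varepsilon}2M+\varepsilon bX-b\,Y[\alpha s(1+s)]. \tag{23}$$

Next, $pr=r+\varepsilon\le2$, because $\varepsilon\le R/24\le1-k$. So (17) with $g=\eta^2$ gives
$$2W\ge\int\eta^2pP=\int\Big[p\xi^2+\eta^2\Big(\frac br+\frac{c-\varepsilon}{r^2}\Big)\Big]U\ge\int\xi^2U .$$
By (14), $\int\xi^2U=RX+k^2M-Y[\xi]$. Therefore
$$2W\ge RX-Y[\xi]. \tag{24}$$

**Step 4: a lower bound for $T_0$.** After (23) is inserted into (21), the coefficient of $M$ is $\frac32+b-\frac c2$. Put
$$\lambda=\frac12+\frac1n-\frac{5Rm}{4n^2}.$$
Then $0<\lambda\le1$, and
$$1+\lambda-\frac4n\ge\frac{m(6n-5)}{4n^2}>0.$$
The inequality $8b\le3m$ gives both
$$\Big(\frac12+\frac1n\Big)(3+4b+4c)\le3+2b+4c\qquad\text{and}\qquad \frac{5Rm}{4n^2}(3+4b)\ge\frac{5Rb}n=5c .$$
Thus $\lambda(3+4b+4c)\le3+2b-c$. Since $M>0$, the term $(\frac32+b-\frac c2)M$ is at least $\lambda$ times the right side of (22). It follows that
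$$T_0\ge\varepsilon(1+\lambda)W+\varepsilon\Big[\lambda\Big(2n+\frac72\Big)+b+\frac12\Big]X+b\,Y\Big[1+\lambda-\frac{2s}N-\alpha s(1+s)\Big].$$
Now use $(1+\lambda)W\ge\frac4nW$ and (24). The weight in the last term becomes
$$1+\lambda-\frac2N\Big(s+\frac{R\xi}n\Big)-\alpha s(1+s).$$
Here $s+R\xi/n\le1-(1-R/n)\xi\le1+k$. With (10) we conclude that
$$T_0\ge\varepsilon\Big[\lambda\Big(2n+\frac72\Big)+b+\frac12+\frac{2R}n\Big]X+b\Big[1+\lambda-\frac{1+k}3-\frac{(1+k)(2+k)}{24}\Big]Y. \tag{25}$$

**Step 5: an upper bound for $T_1$.** By (20) and $M>0$,
$$k^2\int\frac{sU}r\le(2-R)X+Y .$$
Put $\mu=b+2+(4-2R)/n$. Then (12) and (13) give
$$2k^2\int\frac{Db+sD\gamma}r\,U\le\frac{2N\varepsilon}{N-2R}\big(\mu X+(b+3)Y\big).$$

For the coefficient of $X$, use $\mu\le\frac38m+4-R$ to get
$$3(N-2R)-4(n-1)\mu\ge(1-R)\Big(\frac32m^2-\frac52m+2\Big)+\frac32R\,(m^2+m)\ge0 .$$
Hence
$$\frac{2N\mu}{N-2R}=2\mu+\frac{4R\mu}{N-2R}\le2\mu+\frac{3R}{n-1}.$$

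For the coefficient of $Y$, use $N-2R\ge(n+2)(n-1)$ and $b+3\le\frac34(n+2)$ to get
$$\frac{2N\varepsilon(b+3)}{N-2R}\le\frac{3bR}{2(n-1)} .$$

For the remaining term, (17) with $g=1$ and $r+\gamma s\le r+s\le2$ give $\int P\le(b+2)\int U/r$. So, by (13),
$$-2k^2D\alpha\int sP\le4\varepsilon\alpha(b+2)(X+Y)\le\varepsilon\,\frac mn\,(X+Y).$$
The last step uses $4b\le\frac32m$ and $b+2\le\frac23(n+1)$. Also $\varepsilon m/n\le bRm/(3n^2)$. Altogether,
$$T_1\le\varepsilon\Big[2\mu+\frac{3R}{n-1}+\frac mn\Big]X+bR\Big[\frac3{2(n-1)}+\frac m{3n^2}\Big]Y. \tag{26}$$

**Step 6: comparison.** Subtracting (26) from (25) gives $T\ge\varepsilon AX+bBY$, where
$$A=n-\frac34-\frac5{2n}-b+R\Big[\frac{3m}{n(n-1)}-\frac{5m(4n+7)}{8n^2}\Big],$$
$$B=\frac32+\frac1n-\frac{1+k}3-\frac{(1+k)(2+k)}{24}-R\Big[\frac3{2(n-1)}+\frac{19m}{12n^2}\Big].$$

By (10),
$$A\ge\frac m{8n^2}\Big[(1-R)\,5n(n+2)+R\Big(5(n-1)^2+\frac{24}{n-1}-16\Big)\Big].$$
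This is positive, because $5v^2+24/v\ge5v+24/v\ge2\sqrt{120}>16$ for $v\ge1$.

The bracket in $B$ is at most $1+1/n$, because
$$1+\frac1n-\frac3{2(n-1)}=\frac{m(2n+1)}{2n(n-1)}\ge\frac mn\ge\frac{2m}{n^2}.$$
Therefore
$$B\ge\frac12+k^2-\frac{1+k}3-\frac{(1+k)(2+k)}{24}=\frac{2-11k+23k^2}{24}.$$
The numerator has discriminant $121-184<0$, so it is positive. ∎

## 5. Proof of Theorem A

**Lemma 3.** Let $\beta>0$, $0<e<1$ and $|\omega|=1$. Every nonzero $\omega$-periodic solution $u$ of (1) satisfies, in $L^2(0,2\pi)$,
$$\langle(\partial_eL)u,u\rangle<0,\qquad \langle(\partial_\beta L)u,u\rangle<0 .$$

*Proof.* The second inequality is from [ZL]; we recall the argument. We have $L=L_*+(\beta+1)\partial_\beta L$, where $L_*=L(-1,e)\ge0$ by [ZL, Lemma 4.1]. So
$$(\beta+1)\langle(\partial_\beta L)u,u\rangle=-\langle L_*u,u\rangle\le0.$$
Equality would give $L_*u=0$, hence $(\partial_\beta L)u=\rho^{-1}\operatorname{diag}(2,-1)u=0$, which is impossible.

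For the first inequality, consider the antisymmetric bilinear form on Cauchy data
$$\Omega(u,v)=u'\cdot v-u\cdot v'+2Ju\cdot v .$$
It satisfies $\Omega(u,v)'=-Lu\cdot v+u\cdot Lv$.

Formulas (7) and (8) have the form $(u,u')=\Phi(t)(z,w)$, where $\Phi$ is a real $2\pi$-periodic matrix depending smoothly on $e$. The pullback of $\Omega$ by $\Phi(0)$ is $C\,(w_1z_2-z_1w_2)$ for some constant $C$. Evaluate at $(z_1,w_1)=(0,1)$ and $(z_2,w_2)=(1,0)$, using $\rho'(0)=0$:
$$C=y_1'y_2-x_1=\frac{\rho(\rho+d)(2\rho+d-1)-4a\sigma^2}{4a^2\sigma}\bigg|_{t=0}.$$
Thus $C>0$, since $0<\sigma<\rho$ and
$$(\rho+d)(2\rho+d-1)-4a\rho=2\rho^2+(\beta-4)\rho+d(d-1)>2\rho^2-4\rho+6>0 .$$

By Lemma 1, $u$ comes from an $\omega$-periodic pair $(z,w)$. Extend $(z,w)$ to solutions of (E) for nearby eccentricities, keeping its initial data, and extend $u$ by (7). Let a dot denote $\partial_e$ at the given eccentricity. Since $L\dot u=-\dot Lu$,
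$$\langle\dot Lu,u\rangle=\big[\Omega(\dot u,\bar u)\big]_0^{2\pi}.$$
The Cauchy data of $\dot u$ are $\Phi\,(\dot z,\dot w)+\dot\Phi\,(z,w)$. The second summand contributes equally at $0$ and $2\pi$, because $|\omega|=1$. From $w=pz'$ and $w'=-qz$ we therefore get
$$\langle\dot Lu,u\rangle=C\big[\dot w\bar z-\dot z\bar w\big]_0^{2\pi}=C\int\big(\dot p|z'|^2-\dot q|z|^2\big)=-\frac C{Rk}\,\frac{dk}{de}\,T .$$
This is negative by (11) and Proposition 2. ∎

Now fix $\omega$, $j$ and $e_0\in(0,1)$, and write $\beta(e)=\beta_j(\omega,e)$. Let $e_i\to e_0$ with $e_i\ne e_0$, and put $L_i=L(\beta(e_i),e_i)$. Choose $\omega$-periodic $u_i\in\ker L_i$ whose Cauchy data at $0$ have norm one. Since $\beta(\cdot)$ is continuous, a subsequence converges uniformly to a nonzero $\omega$-periodic $u\in\ker L_0$.

Self-adjointness gives $\langle(L_i-L_0)u_i,u\rangle=0$. As multiplication operators,
$$L_i-L_0=\big(\beta(e_i)-\beta(e_0)\big)\big(\partial_\beta L+o(1)\big)+(e_i-e_0)\big(\partial_eL+o(1)\big).$$
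By Lemma 3, along the subsequence,
$$\frac{\beta(e_i)-\beta(e_0)}{e_i-e_0}\longrightarrow-\frac{\langle(\partial_eL)u,u\rangle}{\langle(\partial_\beta L)u,u\rangle}<0. \tag{27}$$
The sequence $e_i$ was arbitrary, so the difference quotient at $e_0$ is negative for all $e\neq e_0$ near $e_0$. Hence $\beta(\cdot)$ is strictly decreasing on $(0,1)$, and by continuity on $[0,1)$.

For $\omega=1$ the curve is analytic by (Z2). For $\omega\ne1$ the kernel is one-dimensional. This is [HWZ] if $\omega=-1$. For nonreal $\omega$ it follows from Lemma 1, since the multipliers of (E) are then $\omega$ and $\bar\omega$. The corresponding simple eigenvalue of $L$ is analytic in $(\beta,e)$ and has nonzero $\beta$-derivative. So the curve is analytic by the implicit function theorem. In all cases (27) gives $\beta'(e_0)<0$.

Finally, fix $\beta>0$ and $0\le e_1<e_2<1$. The inequalities $\beta_j(\omega,e_2)<\beta\le\beta_j(\omega,e_1)$ hold exactly when $\beta_j(\omega,e)=\beta$ for some $e\in[e_1,e_2)$, and this $e$ is unique. So (3) follows from (2). ∎

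## 6. Proof of Theorem B

Write (16) as
$$\phi'=\hat p\,v,\qquad v'=\hat q\,\phi,\qquad \hat p=r^{-3},\quad\hat q=r^2F .$$
The monodromy matrix has positive entries, so the Floquet solution with multiplier $\Lambda$ can be chosen with $\phi,v>0$.

Let $\check\phi(t)=\phi(-t)$ and $\check v(t)=v(-t)$. The coefficients are even, so $\check\phi'=-\hat p\check v$ and $\check v'=-\hat q\check\phi$. Thus $v\check\phi+\check v\phi$ is constant, and we normalize it to be $1$. In this section put
$$U=\phi\check\phi>0,\qquad V=v\check v,\qquad Z=\tfrac12(v\check\phi-\check v\phi).$$
These functions are periodic, and
$$U'=2\hat pZ,\qquad V'=-2\hat qZ,\qquad Z'=\hat qU-\hat pV. \tag{28}$$

Let a dot now denote $k\partial_k$. We have $(\dot v\check\phi+\dot\phi\check v)'=\dot{\hat q}\,U+\dot{\hat p}\,V$. Integrating and using the Floquet relation,
$$\frac{\dot\Lambda}\Lambda=\int\Big\{\Big(\frac{2\xi}r+\frac{\dot F}F\Big)\hat qU-\frac{3\xi}r\,\hat pV\Big\}. \tag{29}$$

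**Step 1: $\eta Z\ge0$.** The function $\hat q/\hat p=r^5F$ is increasing in $r$, and hence decreasing in $t\in[0,\pi]$. By (28),
$$-(Z'/\hat p)'+4\hat qZ=-(\hat q/\hat p)'\,U\ge0\quad\text{on }[0,\pi].$$
Since $Z$ is odd and periodic, $Z(0)=Z(\pi)=0$. The maximum principle gives $Z\ge0$ on $[0,\pi]$. So $\eta Z\ge0$ everywhere.

**Step 2: a lower bound for $\dot F/F$.** We have $\dot F=\xi F_r-2k^2DF/R$, where $D$ acts at fixed $r$. The function
$$-\frac{F_r}F=\frac{b_0\varepsilon}{2b(r+\varepsilon)^2+b_0\varepsilon(r+\varepsilon)}$$
is decreasing in $r$. Let $\kappa_0\in(0,\varepsilon/2)$ be its value at $r=1$. Then $\xi F_r/F\ge-\kappa_0\xi$.

By (10) and (12),
$$DF\le2\tau(b+2)+\frac{\tau b_0(1+2\varepsilon)}r\le\tau\Big(2b+4+\frac{4b}{3r}\Big).$$
Also $F\ge2b$ and $\tau\le bR/(N-2)$. Hence
$$\frac{\dot F}F\ge-\kappa_0\xi-k^2\Big(g_1+\frac{g_2}r\Big),\qquad g_1=\frac{2b+4}{N-2},\quad g_2=\frac{4b}{3(N-2)}. \tag{30}$$
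By (10), these constants satisfy
$$g_1+\frac32g_2\le\frac{4+\frac32m}{m^2+5m+4}<\frac2n<1. \tag{31}$$

**Step 3: adding exact derivatives.** Put
$$\theta=1-g_2k^2\in(R,1),\qquad K=\kappa_0+\frac\theta R>1,\qquad \kappa_1=\frac K2-\frac1{5n}>0,\qquad\kappa_2=\frac K2+\frac1{5n}.$$
Add $\int(\kappa_1\eta\hat qU+\kappa_2\eta\hat pV)'=0$ to (29). Then substitute $\hat pV=\hat qU-Z'$ and integrate the $Z'$ term by parts. The result is
$$\frac{\dot\Lambda}\Lambda=\int\big(G_1\,\hat qU+G_2\,\eta Z\big), \tag{32}$$
where
$$G_1=-\frac\xi r+K\xi+\Big(\frac K2+\frac1n\Big)\frac{\eta^2}r+\frac{\dot F-\kappa_1\eta^2F_r}F,$$
$$G_2=2\kappa_2+\frac{3(1-\kappa_2R)}{r^2}-\frac{4F}{5nr}.$$

**Step 4: both coefficients are positive.** We have $2\kappa_2>1$, $\kappa_2R\le\frac12(1+\frac1{48}+\frac15)<\frac23$, and $F\le3b\le\frac98n$. Therefore
$$G_2\ge1+r^{-2}-r^{-1}>0.$$

For $G_1$, use $F_r<0$, (30) and (14):
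$$G_1\ge\frac\theta R\Big(1-\frac{\eta^2}{2r}\Big)+\frac{\eta^2}{nr}-1-g_1k^2 .$$
The right side is affine in $\eta^2/r=2-r-R/r$, which lies in $[0,\,2(1-\sqrt R)]$. So it suffices to check the two endpoints.

At the left endpoint it equals
$$k^2\Big(\frac{1-g_2}R-g_1\Big),$$
which is positive by (31). At the right endpoint, use $R^{-1/2}\ge1+k^2/2$ and $2(1-\sqrt R)\ge k^2$:
$$\frac\theta{\sqrt R}+\frac{2(1-\sqrt R)}n-1-g_1k^2\ge k^2\Big(\frac12+\frac1n-g_1-\frac32g_2\Big).$$
This is also positive by (31), since $\frac12+\frac1n>\frac2n$.

Thus $\dot\Lambda>0$ by (32) and Step 1, and $\partial_e\Lambda>0$ by (11). The value of $\Lambda(\beta,0)$ comes from the characteristic equation $\chi^4+(1-\beta)\chi^2-\beta(2\beta+3)=0$ of (1) at $e=0$. ∎

## 7. Consequences

**Proof of Corollary C.** By Theorem A and the limits in [HPW], $\beta_1(-1,\cdot)$ is a decreasing diffeomorphism from $(0,1)$ onto $(0,\hat\beta_{3/2})$. Every other curve $\beta_j(\pm1,\cdot)$ is a decreasing diffeomorphism from $(0,1)$ onto $(1/8,\beta_j(\pm1,0))$. This determines which curves a line $\beta=\text{const}$ meets, and shows that each crossing is unique and transversal.

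By (Z2) and [HWZ], the distinct curves are strictly ordered for $0<e<1$. Since they are decreasing, their crossing eccentricities occur in the same order. The spectral types follow from (Z3), and the index statement follows from (2). ∎

**Iterates.** The Morse index of $L$ on $2\pi l$-periodic functions is $\sum_{\omega^l=1}i_\omega$. By Theorem A, the essential Morse index of every iterate of an Euler solution is nondecreasing in $e$.

**More bodies.** By [ZL2], the essential linearized system of an elliptic Euler–Moulton collinear solution, with any number of bodies, is a direct sum of systems (1). Their parameters $\beta\ge0$ do not depend on $e$. A summand with $\beta=0$ has indices independent of $e$, by [ZL, Theorem 1.1(i)], and Theorems A and B apply to every other summand. Hence all essential $\omega$-indices of every collinear elliptic relative equilibrium are nondecreasing in the eccentricity.
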